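\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title{Irreducibility and approximation on Veronese curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be an approximating function. Hussain, Schleischitz and Simmons
showed, under two regularity conditions on $\Psi$, that a real number which is
$\Psi$-approximable by integer polynomials of degree at most $n$, and is not a
root of one, is $C\Psi$-approximable by irreducible ones. We derive this
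theorem from a single product inequality, in about half a page and without
quoting any lemma. We also give short proofs of their Hausdorff measure theorems
on the Veronese curves of degrees two and three. In degree three the argument
dispenses with one of the two regularity conditions, does not use Pezzoni's
theorem, and widens the range of the discriminant exponent from $[0,9/20)$ to
$[0,3/2]$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Psi$ be a function that decreases to zero. The theorems of Khintchine and
Jarn\'ik determine the Lebesgue and Hausdorff measures of the set of real $x$
for which $|qx-p|<\Psi(q)$ has infinitely many solutions. In each case the
answer is read off from a series. When $qx-p$ is replaced by a polynomial of
higher degree, one has to take into account that the polynomial may factorise.
That difficulty is the subject of this paper.

\medskip
\noindent{\bf Notation.}
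An \emph{approximating function} is a nonincreasing function
$\Psi:\N\to[0,\infty)$ with limit $0$. For real $q>0$ we read $\Psi(q)$ as
$\Psi(\lceil q\rceil)$. A \emph{dimension function} is a continuous increasing
function $g$ on $[0,\infty)$ that vanishes only at $0$, and $\HH^g$ is the
associated Hausdorff measure. We write $A\ll B$ if $A$ is at most a constant
multiple of $B$, and `i.m.' abbreviates `infinitely many'.

Polynomials $P,Q,L$ are nonzero and have integer coefficients. \emph{Irreducible}
means nonconstant and irreducible in $\Z[t]$. For
$P(t)=a\prod_{i=1}^d(t-\alpha_i)$, the height $H_P$ is the largest modulus of a
coefficient, $D(P)$ is the discriminant, and
$M_P=|a|\prod\max\{1,|\alpha_i|\}$ is the Mahler measure. The last of these is
multiplicative, and for $d\ge1$ we have
\begin{equation}\label{mahler}
2^{1-d}H_P\le M_P\le (d+1)H_P .
\end{equation}
The left inequality follows from Vi\`ete's formulas and $\binom dj\le2^{d-1}$.
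The right one follows from Jensen's formula, which gives
$M_P\le\max_{|z|=1}|P(z)|$.

\subsection{Dual approximation on Veronese curves}
A linear form with integer coefficients, restricted to the curve
$\VV_n=\{(x,\dots,x^n)\}$, is an integer polynomial in $x$. Dual approximation
on $\VV_n$ therefore leads to the set
\[
A_n(\Psi)=\{x\in\R:\ |P(x)|\le\Psi(H_P)\text{ for i.m. $P$ with }\deg P\le n\}.
\]
For $\Psi(q)=q^{-w}$ with $w>n$ its Hausdorff dimension is $(n+1)/(w+1)$. The
lower bound is due to Baker and Schmidt \cite{BS} and the upper bound to Bernik
\cite{Bernik}. For these curves the Generalised Baker--Schmidt Problem asks
when, for $g$ such that $g(r)/r$ increases to infinity as $r\to0$, the measure
$\HH^g(A_n(\Psi))$ is zero or infinite according as
\[
\sum_{q=1}^\infty q^n\,g\!\left(\frac{\Psi(q)}q\right)
\]
converges or diverges. Beresnevich, Dickinson and Velani \cite{BDV} settled the
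divergence case.

\subsection{The convergence case}
Hussain \cite{Hussain} treated the parabola under a growth restriction on $g$,
and Huang \cite{Huang} treated nondegenerate planar curves for $g(r)=r^s$.
Pezzoni \cite{Pezzoni} dealt with irreducible cubics for every $\Psi$, and with
all cubics when $\Psi$ is a power function. He singled out reducible polynomials
as the obstacle to more general $\Psi$. Hussain, Schleischitz and Simmons
\cite{HSS} showed that some regularity is really needed, and they removed the
obstacle in every degree for a wide class of functions.

Our main purpose is to give a simpler proof of their irreducibility theorem,
which is Theorem~\ref{main} below. The proof occupies Section~\ref{pfmain} and
can be read at once, since it uses nothing beyond \eqref{mahler}. The remainder
of the paper reproves their convergence theorems for $\VV_2$ and $\VV_3$.

\section{Hausdorff measure and irreducibility on Veronese curves}

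\subsection{The parabola}
In degree two only the multiples of squares cause trouble. Put
$\|\mathbf a\|=\max\{|a_1|,|a_2|\}$ and
\[
\DD(\VV_2,\Psi)=\{x\in[0,1]:\ |a_2x^2+a_1x+a_0|<\Psi(\|\mathbf a\|)
\text{ for i.m. }(a_0,a_1,a_2)\in\Z^3\},
\]
where $(a_1,a_2)\ne(0,0)$. The following result is from \cite[\S2.1]{HSS}.

\begin{theorem}\label{parabola}
Let $\Psi$ be an approximating function with $\Psi(q^2)\le\Psi(q)^2$ for all
large integers $q$. Let $g$ be a dimension function with $g(r)/r$
nonincreasing. Then
\[
\HH^g(\DD(\VV_2,\Psi))=0\qquad\text{if}\quad
\sum_{q=1}^\infty q^2g\!\left(\frac{\Psi(q)}q\right)<\infty .
\]
\end{theorem}

\subsection{Irreducibility in arbitrary degree}
Two conditions on a positive approximating function appear in
\cite[\S2.2]{HSS}. The first is that
\begin{equation}\label{tau}
\tau(q):=-\frac{\log\Psi(q)}{\log q}\quad
\text{is nondecreasing on the integers }q\ge q_0 .
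\end{equation}
We enlarge the integer $q_0$ so that $q_0\ge2$ and $\tau(q_0)\ge0$. The second
condition is that for each $c_1>1$ there is $c_2=c_2(c_1)$ with
\begin{equation}\label{doubling}
\Psi(q/c_1)\le c_2\Psi(q)\quad\text{for all large integers }q .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$, let $\Psi$ be an approximating function satisfying \eqref{tau},
and let $x\in\R$ not be algebraic of degree at most $n$. Let $Z$ be an infinite
set of polynomials $P$ of degree at most $n$ with $|P(x)|\le\Psi(H_P)$.
\begin{enumerate}
\item[(i)] There are a constant $C\ge1$ and infinitely many irreducible
polynomials $Q$, each dividing a member of $Z$, such that
\[
|Q(x)|\le C\,\Psi(H_Q/4^n).
\]
\item[(ii)] If \eqref{doubling} also holds and $c_2=c_2(4^n)$, then all but
finitely many of these $Q$ satisfy
\[
|Q(x)|\le c_2C\,\Psi(H_Q).
\]
\end{enumerate}
\end{theorem}

Part (ii), with $Z$ the set of all solutions, is the theorem of Hussain,
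Schleischitz and Simmons. Part (i) shows what remains true without
\eqref{doubling}, and it is enough for metric applications.

\begin{remark}
The proof gives $C=1$ or $C=m^{1-n}$, where $m$ is a minimum over a finite set
of polynomials. When $Z$ consists of all solutions, this set is determined by
$n$, $x$ and the fixed function $\Psi$. The constant is thus explicit in the
same sense as the one in \cite{HSS}, which is also built from $c_2$ and a
minimum over such a finite set.
\end{remark}

\begin{remark}
For exponents of approximation, the passage to irreducible polynomials goes back
to Wirsing \cite[Hilfssatz~4]{Wirsing}. The argument closest to ours is
Pezzoni's treatment of power functions in degree three
\cite[Corollary~1.6]{Pezzoni}, which, as he notes, extends to multiplicative
$\Psi$. From it we take the observation that an inequality with only finitely
many solutions yields a uniform lower bound. What we add is that \eqref{tau}
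already supplies the one direction of multiplicativity that is needed. This is
the familiar fact that $\phi$ is superadditive when $\phi(y)/y$ is
nondecreasing.

The proof in \cite{HSS} first reduces to primitive polynomials. It then passes
to subsequences, in order to fix the number of factors and to separate those of
bounded height. Finally it attaches two systems of exponents to the remaining
factors and selects a factor by comparing them. Here no subsequence is taken and
no factor has to be selected.
\end{remark}

We turn to the application in degree three. Fix $c>0$ and $\lambda\ge0$. As in
\cite{Pezzoni}, define $A_{3,\lambda}(\Psi)$ in the same way as $A_3(\Psi)$, but
admit only polynomials with
\begin{equation}\label{disc}
|D(P)|\le cH_P^{4-2\lambda}.
\end{equation}
We shall use \eqref{disc} only when $\deg P=3$.

\begin{theorem}\label{cubic}
Let $\Psi$ be an approximating function satisfying \eqref{tau}, let $g$ be a
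dimension function with $g(r)/r$ nonincreasing, and let $0\le\lambda\le3/2$.
Then
\[
\HH^g(A_{3,\lambda}(\Psi))=0\qquad\text{if}\quad
\sum_{q=1}^\infty q^{3-2\lambda/3}g\!\left(\frac{\Psi(q)}q\right)<\infty .
\]
\end{theorem}

In \cite{HSS} this is proved in Pezzoni's range $0\le\lambda<9/20$ and under the
further hypothesis \eqref{doubling}, which excludes $\Psi(q)=e^{-q}$, for
example. That proof invokes results of Jarn\'ik, Hussain and Pezzoni, and
Pezzoni's theorem rests in turn on the asymptotic formula of Kaliada, G\"otze
and Kukso \cite{KGK}. We use none of these. Our only arithmetic input is
Davenport's classical bound for the number of classes of binary cubic forms,
which \cite{KGK} requires as well.

\section{Hausdorff measure and covers}

Recall that $\HH^g(E)$ is the limit, as $\rho\to0$, of the infimum of
$\sum g(\operatorname{diam}B_i)$ over countable covers of $E$ by sets of
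diameter at most $\rho$. Countable sets are null. If
$\sum g(\operatorname{diam}B_i)<\infty$, then the set of points lying in
infinitely many $B_i$ is null, because every tail of the sequence covers it.
This is the Hausdorff--Cantelli lemma.

For $P$ of degree $1$, $2$ or $3$ with simple roots, let $\delta(P)$ be the
least value of $|P'|$ at a complex root of $P$. We say that a family $\FF$ of
such polynomials has \emph{growth} $\sigma\ge0$ if
\[
\sum_{P\in\FF,\ H_P\le H}\frac1{\delta(P)}\ll H^\sigma\qquad(H\ge1).
\]
The next lemma is the standard cover by intervals around roots; compare
\cite{Hussain,Pezzoni}.

\begin{lemma}\label{cover}
Let $\FF$ have growth $\sigma$, let $g(r)/r$ be nonincreasing, and suppose that
$\sum q^\sigma g(\Psi(q)/q)<\infty$. Then, for all $x$ outside an $\HH^g$-null
set and all $N\in\N$, only finitely many $P\in\FF$ satisfy
\begin{equation}\label{N}
|P(x)|\le N\,\Psi(H_P/N).
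\end{equation}
\end{lemma}

\begin{proof}
We may fix $N$. If $\alpha$ is a root of $P$ nearest to $x$, then
$|\alpha-\beta|\le2|x-\beta|$ for every other root $\beta$, so
$|x-\alpha|\le4|P(x)|/\delta(P)$. If instead $\alpha$ is a root of least
modulus, then $|\alpha-\beta|\le2|\beta|$, so $\delta(P)\le4M_P\le16H_P$.

Let $N2^k\le H_P<N2^{k+1}$ with $k\ge0$. By these two estimates, the solutions
$x$ of \eqref{N} lie in three intervals of length $\ell_Pr_k$, where
\[
r_k=\Psi(2^k)/2^k,\qquad \ell_P=32N2^k/\delta(P)\ge1 .
\]
Since $g(\ell_Pr_k)\le\ell_P\,g(r_k)$, the sum of $g$ over the lengths of all
these intervals is $\ll\sum_k2^{k(\sigma+1)}g(r_k)$. This converges by Cauchy
condensation, as $g(\Psi(q)/q)$ is nonincreasing. The Hausdorff--Cantelli lemma
completes the proof.
\end{proof}

\begin{lemma}\label{quad}
The polynomials of degree $1$ or $2$ with simple roots have growth $2$.
\end{lemma}

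\begin{proof}
There are $O(H^2)$ linear polynomials of height at most $H$, and each has
$\delta\ge1$. For a quadratic, $\delta(P)=|a_1^2-4a_2a_0|^{1/2}$. When $a_1$ and
$a_2$ are fixed, the discriminant runs through nonzero integers in a progression
with difference $4|a_2|$. The sum of $1/\delta(P)$ over $|a_0|\le H$ is therefore
at most
\[
2+2\sum_{1\le j\le2H}(4|a_2|j)^{-1/2}\ll(H/|a_2|)^{1/2}.
\]
Summing over $|a_1|\le H$ and $1\le|a_2|\le H$ gives $O(H^2)$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{parabola}}
Let $x\in\DD(\VV_2,\Psi)$ be irrational. By Lemmas~\ref{cover} and~\ref{quad},
it suffices to find infinitely many solutions of \eqref{N}, with $N=3$, that
have degree $1$ or $2$ and simple roots.

Along the solutions $P=a_2t^2+a_1t+a_0$ of $|P(x)|<\Psi(\|\mathbf a\|)$ we have
$\|\mathbf a\|\to\infty$. So eventually $H_P\le3\|\mathbf a\|$ and
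$|P(x)|\le\Psi(H_P/3)$. If infinitely many of these $P$ have simple roots, we
are done. Otherwise we take square roots, as in \cite{HSS}. Infinitely many $P$
are then integer multiples of $L^2$, where $L=vt-u$ and $v\ge1$. Since
$L(x)\to0$ and $x$ is irrational, $v\to\infty$. Eventually $H_L\le2v$ and
\[
|L(x)|^2\le\Psi(\|\mathbf a\|)\le\Psi(v^2)\le\Psi(v)^2\le\Psi(H_L/3)^2,
\]
so the polynomials $L$ are the required solutions. \qed

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}
Remove from $Z$ the finitely many polynomials of height less than $q_0$, and let
$\QQ$ be the set of irreducible divisors of the remaining members. Each $P\in Z$
factorises as
\[
P=aQ_1\cdots Q_k,\qquad a\in\Z\setminus\{0\},\quad Q_i\in\QQ,\quad k\le n .
\]
The set $\QQ$ is infinite. Indeed, no $Q_i$ vanishes at $x$, so otherwise
$|P(x)|$ would be bounded away from $0$ on $Z$, whereas $\Psi(H_P)\to0$.

Put $h(Q)=\lceil H_Q/4^n\rceil$ and define a positive function on $\QQ$ by
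\[
f(Q)=\begin{cases}
|Q(x)|/\Psi(h(Q))&\text{if }h(Q)\ge q_0,\\
|Q(x)|&\text{for the finitely many other }Q.
\end{cases}
\]
For (i) we must show that $f$ is bounded on an infinite subset of $\QQ$. We
claim that each factorisation as above satisfies
\begin{equation}\label{product}
f(Q_1)\cdots f(Q_k)\le1 .
\end{equation}

Write $H=H_P$, and let $h_1,\dots,h_l$ be those of the numbers
$h(Q_1),\dots,h(Q_k)$ that are at least $q_0$. By \eqref{mahler},
\[
H_{Q_1}\cdots H_{Q_k}\le2^{n-1}M_P\le2^{2n-1}H,
\]
which is a form of Gelfond's inequality. Also $h(Q)\le H_Q/2^{2n-1}$ whenever
$h(Q)\ge2$. Hence $h_1\cdots h_l\le H$. In particular $q_0\le h_j\le H$, and
\eqref{tau} gives
\[
\prod_{j=1}^l\Psi(h_j)=\prod_{j=1}^l h_j^{-\tau(h_j)}
\ge(h_1\cdots h_l)^{-\tau(H)}\ge\Psi(H)\ge|P(x)|\ge\prod_{i=1}^k|Q_i(x)| .
\]
This is \eqref{product}.

If $f(Q)\le1$ for infinitely many $Q\in\QQ$, then (i) holds with $C=1$. If not,
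then $m=\min(\{1\}\cup f(\QQ))$ exists and is positive, and \eqref{product}
gives $f(Q)\le m^{1-n}$ for \emph{every} $Q\in\QQ$. So (i) holds with
$C=m^{1-n}$. Part (ii) follows by applying \eqref{doubling} with $c_1=4^n$. \qed

\begin{remark}
Two variants stated in \cite{HSS} come from the same proof. First, suppose that
each irreducible polynomial divides only finitely many members of $Z$. By
\eqref{product}, every nonconstant member has a factor with $f\le1$, so we may
take $C=1$. Secondly, suppose that $\Psi$ is a function of a real variable
satisfying \eqref{tau} for real $q$, and that $|P(x)|\le\Psi(M_P)$ on $Z$.
Replace $H_P$ by $M_P$ and put $h(Q)=M_Q$. Then $h_1\cdots h_l\le M_P$ is
immediate, and we obtain $|Q(x)|\le C\Psi(M_Q)$ for infinitely many irreducible
$Q$, without \eqref{doubling}.
\end{remark}

\subsection{Proof of Theorem~\ref{cubic}}
We need the analogue of Lemma~\ref{quad} for irreducible cubics. Identify a
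cubic $P$ with the binary form $Y^3P(X/Y)$, which has the same height and
discriminant. We quote the following result from \cite{Dav51}.

\begin{theorem}[Davenport, 1951]\label{dav}
The integral binary cubic forms that are irreducible over $\mathbb Q$ and have
$|D|\le\Delta$ fall into $O(\Delta)$ classes under $\SL_2(\Z)$.
\end{theorem}

Counting class by class is also Davenport's idea \cite{Dav61}. He showed that a
class contains $O(H|D|^{-1/4})$ forms of height at most $H$. More recently,
Badziahin \cite{Badziahin} bounded the number of cubics with height at most $H$
and $0<|D|\le\Delta$ by $O(H^{2/3+\epsilon}\Delta^{5/6})$, and Badziahin and
Shulga \cite{BaSh} counted forms with small Hessian in each class. A loss of
$H^\epsilon$ would be too much for us. We avoid it by the usual comparison of
lattice points with volume, carried out in the group $\SL_2(\R)$.

\begin{lemma}\label{orbit}
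Let $F$ be a real binary cubic form with discriminant $D\ne0$. The number of
$\gamma\in\SL_2(\Z)$ for which $F\circ\gamma$ has height at most $H$ is
$\ll H^{2/3}|D|^{-1/6}$, with an absolute constant.
\end{lemma}

\begin{proof}
Put $e_\theta=(\cos\theta,\sin\theta)$, and write the columns of a matrix in
$\SL_2(\R)$ as
\[
v=re_\theta,\qquad w=r^{-1}e_{\theta+\pi/2}+sv
\qquad(r>0,\ 0\le\theta<2\pi,\ s\in\R).
\]
Left multiplication preserves area in $v$ and shifts $s$ by a function of $v$.
So $d\mu=r\,dr\,d\theta\,ds$ is left invariant. Fix a compact neighbourhood $U$
of the identity whose translates $\gamma U$, $\gamma\in\SL_2(\Z)$, are disjoint.
If $F\circ\gamma$ has height at most $H$, then $\gamma U$ is contained in
\[
\Omega=\{(v,w)\in\SL_2(\R):\ |F(v)|\le T,\ |F(w)|\le T\},
\]
where $T$ is an absolute constant times $H$. The number of such $\gamma$ is
therefore at most $\mu(\Omega)/\mu(U)$.

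Ignore the finitely many $\theta$ with $F(e_\theta)=0$, and put
$\rho=(T/|F(e_\theta)|)^{1/3}$. The condition $|F(v)|\le T$ says that
$r\le\rho$. As a function of $s$, the value $F(w)$ is a cubic polynomial with
leading coefficient $F(v)$. So $|F(w)|\le T$ places $s$ within $\rho/r$ of one
of its three roots. Thus
\[
\mu(\Omega)\le\int_0^{2\pi}\!\!\int_0^\rho\frac{6\rho}r\,r\,dr\,d\theta
=6\int_0^{2\pi}\rho^2\,d\theta=12\,T^{2/3}S_F,
\]
where $S_F$ is the area of $\{v:|F(v)|\le1\}$.

It remains to check the well-known bound $S_F\ll|D|^{-1/6}$ (see \cite{Bean}).
The area is finite, since the zeros of $\theta\mapsto F(e_\theta)$ are simple
and $|\theta|^{-2/3}$ is locally integrable. A real linear substitution of
determinant $\eta\ne0$ divides $S_F$ by $|\eta|$ and multiplies $D$ by $\eta^6$,
so it preserves $S_F|D|^{1/6}$. Such a substitution takes $F$ to $XY(X+Y)$ or to
$X(X^2+Y^2)$, according to the number of real linear factors. Hence
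$S_F|D|^{1/6}$ takes at most two values.
\end{proof}

Let $\FF_3$ be the family of irreducible cubics satisfying \eqref{disc}. If
$P\in\FF_3$ has leading coefficient $a$ and roots $\alpha_1,\alpha_2,\alpha_3$
in any order, then
\[
|D(P)|^{1/2}=|P'(\alpha_1)|\,|a(\alpha_2-\alpha_3)|
\le2M_P|P'(\alpha_1)|\le8H_P|P'(\alpha_1)| .
\]
So $1/\delta(P)\le8H_P|D(P)|^{-1/2}$. Put $\Delta=cH^{4-2\lambda}$. We apply
Lemma~\ref{orbit} to each irreducible class, and then Theorem~\ref{dav} on
dyadic ranges of $|D|$. This gives
\[
\sum_{P\in\FF_3,\ H_P\le H}\frac1{\delta(P)}
\ll H^{5/3}\sum_{\substack{\text{classes}\\ |D|\le\Delta}}|D|^{-2/3}
\ll H^{5/3}\Delta^{1/3}\ll H^{3-2\lambda/3}.
\]
Let $\FF$ be the union of $\FF_3$ and the family in Lemma~\ref{quad}. Since
$\lambda\le3/2$, it has growth $3-2\lambda/3$.

Now let $x\in A_{3,\lambda}(\Psi)$ be transcendental. Apply
Theorem~\ref{main}(i) with $Z$ the set of solutions that satisfy \eqref{disc}.
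We obtain infinitely many irreducible $Q$ satisfying \eqref{N} for a fixed
integer $N\ge\max\{C,64\}$. All of them belong to $\FF$. This is clear if
$\deg Q\le2$. If $\deg Q=3$, then $aQ\in Z$ for some integer $a\ne0$, and
\[
|D(Q)|=a^{-4}|D(aQ)|\le c\,|a|^{-2\lambda}H_Q^{4-2\lambda}\le cH_Q^{4-2\lambda}.
\]
Hence $x$ lies in the null set of Lemma~\ref{cover}. The algebraic numbers are
countable, so $\HH^g(A_{3,\lambda}(\Psi))=0$. \qed

\end{document}
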